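\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}


\begin{document}

\title[Levi's problem for homogeneous manifolds: a short proof]
{Levi's problem for complex homogeneous manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gilligan says that if a complex homogeneous manifold $G/H$ has a continuous
plurisubharmonic exhaustion, then its holomorphic reduction has a Stein base and a fiber
on which all holomorphic functions are constant.
We give a short proof that uses no structure theory of Lie groups, no case distinctions and no induction.
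One gradient flow produces the reduction together with a strictly plurisubharmonic exhaustion
of its base, and Grauert's theorem finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}

Grauert's solution of the Levi problem \cite{Gr58} states that a complex manifold with a smooth
strictly plurisubharmonic exhaustion function is Stein.
A manifold that merely has a continuous plurisubharmonic exhaustion is called \textbf{pseudoconvex}.
Such a manifold may have only constant holomorphic functions even when it is not compact,
as non-compact Cousin groups show.

\medskip
Let $G$ be a connected complex Lie group and $H$ a closed complex subgroup.
The elements $g\in G$ such that $f(gH)=f(eH)$ for every $f\in\mathcal O(G/H)$ form a closed complex
subgroup $J\supset H$, and the fibration $G/H\to G/J$ is the \textbf{holomorphic reduction} of $G/H$ \cite{GH78}.
Its base is holomorphically separable but need not be Stein, the standard example being $\mathbb C^2\setminus\{0\}$,
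and its fiber can have non-constant holomorphic functions.
Gilligan, Miebach and Oeljeklaus \cite{GMO13} showed that pseudoconvexity rules out both phenomena
when $G$ is solvable or reductive. The general result is due to Gilligan \cite{Gil16,Gil26}.

\begin{thm}\label{main}
Let $G/H\to G/J$ be the holomorphic reduction of the quotient of a connected complex Lie group $G$
by a closed complex subgroup $H$.
If $G/H$ is pseudoconvex, then $G/J$ is Stein and $\mathcal O(J/H)=\mathbb C$.
\end{thm}

The theorem first appeared in \cite{Gil16}. In the recent paper \cite{Gil26} Gilligan explains that the
original argument was incomplete and replaces it.
Both papers reduce to solvable, semisimple and mixed groups and build on \cite{Hir75} and \cite{GMO13}.
Their tools include normalizer fibrations, Chevalley's theorem on commutator groups, the Zassenhaus lemma,
lattices in solvable groups, and Kiselman's minimum principle along towers of $(\mathbb C^*)^k$-bundles.
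The proof given here needs none of these.
Beyond the basic facts about Lie groups, foliations and plurisubharmonic functions,
it uses only the Morse lemma with parameters and the theorem of Grauert stated above.

\medskip
Several of the ideas are borrowed.
Relatively compact integral curves were identified as the obstruction to Steinness by Hirschowitz \cite{Hir75},
and Lemma \ref{exhaustion} is a variant of arguments in \cite{Hir75,KLY11,GMO13}; see also \cite[\S 5]{Sib16}.
The real group $L$ used below, the absence of non-constant holomorphic functions on the orbit of its complex hull,
and the plan of pushing an exhaustion down by fiberwise minima all occur in \cite{Gil16}.
The minimum principle is due to Kiselman \cite{Kis78} and was extended to non-abelian groups by Loeb \cite{Loe85}.
Our method is closest to Heinzner's treatment of it by symplectic reduction \cite{Hei98}.
There one finds, for strictly plurisubharmonic functions invariant under a real form, that critical points along
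a complex orbit are minima and, under an exhaustion hypothesis, form a single real orbit.
See \cite[\S 2]{Kuk26} for a recent use of this in constructing quotients.
For reductive groups, the link between critical points and closed orbits is the Kempf--Ness theorem in the form of
Azad and Loeb \cite{AL93}, and retraction by a gradient flow is a familiar device \cite{Nee85}.

\medskip
Our contribution is the observation that this kind of reasoning applies directly to a foliation of $G/L$,
for arbitrary $G$, although the Levi form is degenerate and the leaves are not known to be closed.
Their closedness comes out of the argument.
Section 2 constructs the exhaustion and studies it along the leaves.
Theorem \ref{main} is deduced in Section 3.

\section{Technical Preparations}

\subsection{Notation}

Functions on a quotient of $G$ by a closed subgroup are identified with functions on $G$ that are right
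invariant under that subgroup.
A continuous real function $u$ is an exhaustion if all the sets $\{u\le c\}$ are compact.
We regard $\xi\in\mathfrak g$ as a real \emph{left} invariant vector field, so that
$(\xi u)(g)=\frac{d}{dt}\big|_{t=0}u(g\exp t\xi)$ with $t$ real. For smooth $u:G\to\mathbb R$ put
\[
   \Lambda_u(g,\xi) \; := \; (\xi^2u)(g)+((i\xi)^2u)(g).
\]
This is the Laplacian at $0\in\mathbb C$ of $z\mapsto u(g\exp z\xi)$, that is,
four times the Levi form of $u$ at $g$ in the direction $\xi$.

\begin{definition}
Let $L$ be a closed real subgroup of $G$, not necessarily connected, with Lie algebra $\mathfrak l$.
A smooth function $u:G\to\mathbb R$ is \textbf{adapted} to $L$ if
\begin{enumerate}
\item[(a)] $u$ is right $L$-invariant and is an exhaustion of $G/L$, and
\item[(b)] $\Lambda_u(g,\xi)>0$ for all $g\in G$ and all $\xi\in\mathfrak g\setminus\mathfrak l$.
\end{enumerate}
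\end{definition}

\subsection{Existence of an adapted function}

Set
\[
   \mathfrak a \; := \; \{\,\xi\in\mathfrak g \mid \text{the image of $\exp(\mathbb C\xi)$ in $G/H$ is relatively compact}\,\}.
\]
For pseudoconvex $G/H$ this is the Lie algebra of the Hirschowitz annihilator of \cite{GMO13,Gil26}.
We only use the obvious fact that it is stable under multiplication by complex scalars.

\begin{lemma}\label{exhaustion}
Suppose $G/H$ is pseudoconvex, and let $L$ be the smallest closed subgroup of $G$ containing $H$ and $\exp\mathfrak a$.
Then $L/H$ is compact and there is a function adapted to $L$.
\end{lemma}

\begin{proof}
Let $\psi$ be any continuous plurisubharmonic function on $G/H$.
For $g\in G$ and $\xi\in\mathfrak a$ the function $z\mapsto\psi(g\exp z\xi)$ is subharmonic and bounded on $\mathbb C$,
hence constant.
So the closed subgroup $\{s\in G\mid \psi(gs)=\psi(g)\text{ for all }g\}$ contains $H$ and $\exp\mathfrak a$,
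and $\psi$ is right $L$-invariant.
In particular the closed set $L/H$ lies in a level set of the given exhaustion $\rho$, and is compact.

\medskip
Next we smooth $\rho$. Let $dk$ be a right Haar measure on $G$, let $\chi\ge0$ be a smooth function
with compact support $K$ and integral $1$, and put
\[
   \varphi(g) \; := \; \int_G\chi(k)\rho(kg)\,dk \; = \; \int_G\chi(kg^{-1})\rho(k)\,dk .
\]
The first integral shows that $\varphi$ is a plurisubharmonic function on $G/H$ and the second that it is smooth.
It is an exhaustion of $G/H$, since $\{\varphi\le c\}\subset K^{-1}\cdot\{\rho\le c\}$.

\medskip
Choose a dense sequence $(g_n)_{n\ge1}$ in $G$ and set
\[
   u(g) \; := \; \sum_{n\ge1}\varepsilon_n\, e^{\varphi(g_ng)},
\]
where the $\varepsilon_n>0$ decrease so fast that the series converges locally uniformly together with all its derivatives.
Then $u$ is smooth and plurisubharmonic on $G/H$, and it is an exhaustion because it dominates its first term.
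By the first paragraph it is right $L$-invariant, and (a) follows. The chain rule gives
\[
   \Lambda_u(g,\xi) \; = \; \sum_{n\ge1}\varepsilon_n\, e^{\varphi(g_ng)}
   \Bigl(\Lambda_\varphi(g_ng,\xi)+\bigl|(\xi\varphi)(g_ng)\bigr|^2+\bigl|((i\xi)\varphi)(g_ng)\bigr|^2\Bigr),
\]
and every term is non-negative.
If $\Lambda_u(g,\xi)=0$, then $\xi\varphi$ and $(i\xi)\varphi$ vanish on the dense set $\{g_ng\}$, hence on all of $G$.
Then the exhaustion $\varphi$ is constant on $\exp(\mathbb C\xi)$, so $\xi\in\mathfrak a\subset\mathfrak l$.
This proves (b).
\end{proof}

\subsection{Closedness of leaves}

We recall the Morse lemma with parameters \cite[Appendix C.6]{Hor85}.
Let $f(x,\tau)$ be a smooth real function near $(0,0)\in\mathbb R^k\times\mathbb R^l$ such that $f(\cdot,0)$ has
a critical point at $0$ with positive definite Hessian.
Then there are smooth local coordinates of the form $(s,\tau)=(s(x,\tau),\tau)$, centered at the origin,
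in which $f=b(\tau)+|s|^2$.

\begin{lemma}\label{leaves}
Let $Y$ be a manifold with a smooth foliation and a smooth exhaustion $u$.
Let $Z$ be the set of critical points of the restrictions of $u$ to the leaves, and suppose that these
restrictions have positive definite Hessian at every point of $Z$. Then
\begin{enumerate}
\item $Z$ is a submanifold whose tangent spaces are complementary to those of the leaves;
\item every leaf is closed and meets $Z$ in exactly one point, at which $u$ attains its minimum on that leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Morse lemma each point of $Z$ lies in a foliated chart $U=B\times T$, with $B\subset\mathbb R^k$
an open ball about $0$ and with plaques $B\times\{\tau\}$, in which
\begin{equation}\label{morse}
   u(s,\tau) \; = \; b(\tau)+|s|^2 .
\end{equation}
Thus $Z\cap U=\{0\}\times T$, which proves (1).

\medskip
Fix a Riemannian metric on $Y$. Let $V$ be the gradient of $u$ along the leaves, a smooth vector field with zero set $Z$,
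and let $\Phi_t$ be the flow of $-V$.
The trajectory of a point $y$ stays in the leaf of $y$, and $\frac{d}{dt}u(\Phi_ty)=-|V(\Phi_ty)|^2$.
So for $t\ge0$ it stays in the compact set $\{u\le u(y)\}$, and it exists for all such $t$.
As $u$ is bounded below, $\int_0^\infty|V(\Phi_ty)|^2dt$ is finite.
Hence the trajectory accumulates at a point of $Z$, and enters a chart $U$ around that point.

Inside $U$ the coordinate $\tau$ is constant along the trajectory, and $|s|$ is non-increasing by \eqref{morse}.
The trajectory is therefore trapped in a compact ball of one plaque $B\times\{\tau\}$.
The only point of $Z$ in this ball is $(0,\tau)$. So this is the accumulation point and, $|s|$ being monotone, it is the limit.
We have shown that
\[
   r(y) \; := \; \lim_{t\to\infty}\Phi_t(y) \; \in \; Z
\]
exists and lies in the leaf of $y$, and that $r(s,\tau)=(0,\tau)$ in each chart $U$.

\medskip
If $\Phi_t(y)\in U$, then $r=r|_U\circ\Phi_t$ near $y$.
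Since $\Phi_t$ preserves the foliation, it follows that $r$ is smooth and that its differential vanishes along the leaves.
Leaves are connected, so $r$ is constant on each of them.
Because $r(y)$ lies in the leaf of $y$, the leaves are exactly the fibers of $r:Y\to Z$, and hence are closed.
Finally, $r$ fixes $Z$ pointwise and $u\circ r\le u$, which gives the rest of (2).
\end{proof}

\subsection{A minimum principle}

Let $L$ be a closed real subgroup of $G$. Denote by $L^{\mathbb C}$ the connected Lie subgroup of $G$
whose Lie algebra is the complex subalgebra $\mathfrak m:=\mathfrak l+i\mathfrak l$. The sum need not be direct.
Since ${\rm Ad}(L)$ preserves $\mathfrak m$, the group $L$ normalizes $L^{\mathbb C}$, and
\[
   M \; := \; L^{\mathbb C}\cdot L
\]
is a subgroup of $G$.

\begin{proposition}\label{minimum}
If there is a function $u$ adapted to $L$, then $M$ is a closed complex subgroup of $G$
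with Lie algebra $\mathfrak m$, and $G/M$ is Stein.
\end{proposition}

\begin{proof}
\emph{Step 1: $M$ is closed.}
The subspace $\mathfrak m/\mathfrak l\subset\mathfrak g/\mathfrak l$ defines a $G$-invariant foliation of $Y:=G/L$.
Its leaves are the images of the cosets $gL^{\mathbb C}$, that is, the sets $gM/L$.
Suppose that $gL$ is a critical point of $u$ on its leaf.
Every non-zero tangent vector to the leaf at $gL$ is the velocity of a curve $t\mapsto g\exp(ti\eta)L$ in the leaf,
with $\eta\in\mathfrak l$ and $i\eta\notin\mathfrak l$.
Since $\eta u\equiv0$ by (a), the value of the Hessian on this vector is
\[
   ((i\eta)^2u)(g) \; = \; \Lambda_u(g,i\eta),
\]
which is positive by (b). So Lemma \ref{leaves} applies, and we let $Z\subset G/L$ be as in that lemma.

The leaf $M/L$ is closed, so $M$ is a closed subgroup of $G$.
As $L^{\mathbb C}$ contains the identity component of $L$, the group $M$ is a countable union of cosets of $L^{\mathbb C}$.
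The two groups therefore have the same dimension. Thus $M$ has Lie algebra $\mathfrak m$ and is complex.

\medskip
\emph{Step 2: an exhaustion of $G/M$.}
The leaves are the fibers of the projection $p:G/L\to G/M$.
By Lemma \ref{leaves} the map $p|_Z$ is a bijective local diffeomorphism, and
\[
   v(gM) \; := \; \min_{m\in M}u(gm) \; = \; u\bigl((p|_Z)^{-1}(gM)\bigr).
\]
Hence $v$ is smooth. It is an exhaustion of $G/M$, since $\{v\le c\}=p(\{u\le c\})$.

\medskip
\emph{Step 3: $v$ is strictly plurisubharmonic on $G/M$.}
Let $\widetilde Z\subset G$ be the preimage of $Z$. Write a given point of $G/M$ as $gM$ with $g\in\widetilde Z$,
and let $N\subset\mathfrak g$ be the real tangent space of $\widetilde Z$ at $g$, left translated to the identity.
Then $\mathfrak l\subset N$, and $N+\mathfrak m=\mathfrak g$ by Lemma \ref{leaves}(1). Consequently
\begin{equation}\label{span}
   N+i\mathfrak l \; = \; \mathfrak g .
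\end{equation}
On $G$ the function $w:=u-v$ is non-negative and vanishes along $\widetilde Z$.
So $g$ is a critical point of $w$, and its Hessian there vanishes on vectors tangent to $\widetilde Z$:
\begin{equation}\label{hess}
   (\xi^2w)(g) \; = \; 0\qquad\text{for all }\xi\in N .
\end{equation}

Take a non-zero tangent vector to $G/M$ at $gM$, viewed as an element of $\mathfrak g/\mathfrak m$,
and represent it by some $\xi_0\in N$.
By \eqref{span} there is $\eta\in\mathfrak l$ with $i\xi_0-i\eta\in N$.
Then $\xi:=\xi_0-\eta$ represents the same vector, and both $\xi$ and $i\xi$ lie in $N$.
Now \eqref{hess} gives $\Lambda_w(g,\xi)=0$. Since $\xi\notin\mathfrak m\supset\mathfrak l$, condition (b) yields
\[
   \Lambda_v(g,\xi) \; = \; \Lambda_u(g,\xi) \; > \; 0 .
\]
The left side is the Laplacian at $0$ of $v$ along the holomorphic curve $z\mapsto g\exp(z\xi)M$,
so the Levi form of $v$ is positive on the given vector.
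By Grauert's theorem $G/M$ is Stein.
\end{proof}

\section{Proof of the main result}

\subsection{The strategy}

It suffices to find a closed complex subgroup $M\supset H$ of $G$ such that
\begin{enumerate}
\item[(i)] $\mathcal O(M/H)=\mathbb C$, and
\item[(ii)] $G/M$ is Stein.
\end{enumerate}
Indeed, (i) implies $M\subset J$.
If $g\notin M$, then by (ii) some holomorphic function on $G/M$ separates $gM$ from $eM$,
and its pull-back to $G/H$ shows that $g\notin J$. Hence $M=J$, and (i) and (ii) are the assertions of the theorem.

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the group of Lemma \ref{exhaustion} and put $M:=L^{\mathbb C}\cdot L$.
By that lemma and Proposition \ref{minimum}, $M$ is a closed complex subgroup that contains $H$ and satisfies (ii).

\medskip
To prove (i), take $f\in\mathcal O(M/H)$ and consider the closed subgroup
\[
   S \; := \; \{\,s\in M\mid f(ms)=f(m)\text{ for all }m\in M\,\} \; \supset \; H .
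\]
For $m\in M$ and $\xi\in\mathfrak a$ the entire function $z\mapsto f(m\exp z\xi)$ is bounded, because $mL/H$ is compact.
So it is constant. Thus $\exp\mathfrak a\subset S$, and therefore $L\subset S$.
It follows that for $\eta\in\mathfrak l$ the entire function $z\mapsto f(m\exp z\eta)$ is constant on $\mathbb R$,
hence on $\mathbb C$.
So the Lie algebra of $S$ contains $\mathfrak l+i\mathfrak l$, and $L^{\mathbb C}\subset S$.
We conclude that $S=M$, which means that $f$ is constant.
\end{proof}

\begin{remark}
The proof identifies the holomorphic reduction explicitly: $J=L^{\mathbb C}\cdot L$ and $\mathfrak j=\mathfrak l+i\mathfrak l$.
Starting from the group generated by $H$ and $\exp\mathfrak a$, one closure and one complexification suffice.
There is no need to alternate the two operations, as is done in \cite{Gil16,Gil26}.
\end{remark}

\end{document}
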